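\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[authoryear]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{obs}{Observation}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ot}{\widetilde{O}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{im}

\title{\bf Leximin allocations: \\ nearly the cost of one linear program}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A leximin solution makes the smallest of several objectives as large as possible, then the second smallest, and so on. With $n$ linear objectives and constraints, the standard method solves up to $n$ linear programs in succession, at a cost of order $n^{3.372}$ with the fastest solvers. We show that the sequence can be replaced by a single run of an interior point method whose steps are sparse. Up to logarithmic factors in $n$, the accuracy and a condition number, our algorithm uses $n^{2.407}$ arithmetic operations, against $n^{2.372}$ for one linear program. Without fast matrix multiplication it uses $n^3$, the same order as one linear program. The bounds also hold for linear programs with a ranked list of objectives.
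\end{abstract}

\section{Introduction}
\label{sec:intro}

Giving priority to the worst-off is among the oldest principles of fair allocation. Its usual formal expression is the leximin rule: maximize the smallest utility, then the second smallest, and continue until all utilities are determined. When utilities and constraints are linear, the first of these steps is a linear program. This paper asks how much the remaining steps add to the cost.

The question arises in several fields. The nucleolus of a cooperative game is a leximin solution \citep{S69}. So are max-min fair routings of network traffic \citep{NP08}, the strategies in a matrix game that best exploit an opponent's mistakes \citep{D61,PT92}, and strict Chebyshev approximations \citep{R62}. The standard algorithm is the same in each case \citep{MPS79,NP08,MS06}. One solves a linear program, fixes the objectives that cannot be improved, and repeats with the others.

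Suppose there are $n$ objectives and constraints in all. Apart from logarithmic factors, one linear program costs $n^{2.372}$ operations, the current cost of multiplying two matrices \citep{CLS21,B20,ADV25}. A round may fix only a bounded number of objectives, so the standard algorithm costs $n^{3.372}$. Without fast matrix multiplication, the two figures are $n^3$ \citep{V90} and $n^4$. We know of no better bounds for the general problem.

There have been repeated attempts to avoid the sequence. \citet{K72} and \citet{PP13} write the nucleolus as the solution of one linear program, and \citet{N24} give a single-program formulation of max-min fairness. These programs encode the priorities by weights that fall geometrically with rank. Their bit length grows with the number of objectives, so the factor saved in rounds returns in the required precision. For flows from a single source the factor is known to be unnecessary: \citet{GGT89} find a lexicographically optimal flow within the time bound of one preflow computation. The issue is whether anything similar holds without network structure.

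Our main result, Theorem \ref{theo:main}, shows that it does. Without fast matrix multiplication, we compute the leximin solution to high accuracy in about $n^3$ operations, so the extra factor $n$ disappears. With fast matrix multiplication we need about $n^{2.407}$ operations. This reduces the extra factor from $n$ to roughly $n^{0.035}$. We do not remove this last factor.

The algorithm keeps a lower threshold for each objective, together with a point near the center of the polytope that the thresholds define. A step raises one threshold by a small fraction of its slack. An objective is retired when its slack becomes tiny. Two features make this fast. First, a single potential function bounds the number of steps, over all rounds together, by about $n$. Second, a step changes only polylogarithmically many coefficients, on average, of the linear system that defines the point. The point can therefore be left implicit in a dynamic matrix inverse.

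Our method is closest to the robust interior point methods of \citet{CLS21} and \citet{B20}, which postpone the update of a coordinate until it has moved appreciably. We use the dyadic update schedule described by \citet{LV21}. In these methods, $N$ steps can force about $N^2$ updates. That is affordable over the $\sqrt n$ steps of one linear program, but too expensive over our $n$ steps. The main new ingredient here is a way of keeping the point central under which $N$ steps force only about $N$ updates. It relies on the fact that thresholds never fall.

Section \ref{sec:model} states the problem and the result. Section \ref{sec:proc} gives the procedure and proves it correct, and Section \ref{sec:impl} bounds its cost. Section \ref{sec:ext} treats exact solutions and ranked objectives, and Section \ref{sec:lit} discusses further literature. Appendix \ref{app:track} proves the bound on updates.

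\section{The model}
\label{sec:model}

There are $n$ affine functions $f_1,\ldots,f_n$ on $\R^d$. Their linear parts are the rows of a matrix $A$, which we take to have rank $d$. In particular $d\le n$. The indices are divided into a set $O$ of {\sl objectives} and a set $C$ of {\sl constraints}. The feasible set
\[
P=\{x\in\R^d: f_j(x)\ge 0 \text{ for all } j\in C\}
\]
is nonempty and bounded. It need not have an interior, so equality constraints are allowed. We are given $R>0$ such that $|f_j(x)|\le R$ for all $j$ and all $x\in P\cup\{0\}$.

\begin{defn}
A point $x^\star\in P$ is {\bf leximin} if the vector $(f_i(x^\star))_{i\in O}$, sorted in increasing order, is lexicographically largest among all points of $P$.
\end{defn}

A leximin point exists by compactness.

\subsection{Accuracy and cost}

We want every objective to be close to its leximin value. The precision needed for this depends on $A$. A nonzero vector of a linear subspace is {\sl elementary} if its support is minimal under inclusion among the nonzero vectors of the subspace. Let $\kappa\ge1$ be a given upper bound on $|g_i/g_j|$, taken over all elementary vectors $g$ of $\im A$ and of $\ker A^\top$ and all $i,j\in\supp g$. The least such bound is the {\sl circuit imbalance} studied by \citet{DHNV20}. If $A$ is integral, Cramer's rule shows that its largest absolute subdeterminant is a valid choice of $\kappa$.

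\begin{fact}[\citet{R69}]
\label{fact:conf}
Every vector $w$ of a subspace of $\R^m$ is a sum of at most $m$ elementary vectors of the subspace that {\sl conform} to $w$: each of their nonzero entries has the same sign as the corresponding entry of $w$.
\end{fact}

We count arithmetic operations and comparisons on real numbers, as in the bounds for linear programming quoted above. For $0<\varepsilon\le R$, put $\Lambda=\ln(4n\kappa R/\varepsilon)$. The notation $\Ot$ hides factors polynomial in $\log n$ and $\log\Lambda$.

\begin{theorem}
\label{theo:main}
One can compute a point $\hat x$ such that, for every leximin point $x^\star$,
\[
|f_i(\hat x)-f_i(x^\star)|\le\varepsilon\quad\forall\, i\in O,
\qquad\qquad f_j(\hat x)\ge-\varepsilon\quad\forall\, j\in C,
\]
within any of the following bounds:
\begin{enumerate}
\item $\Ot(n^{3}\Lambda)$ operations, deterministically and without fast matrix multiplication;
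\item $\Ot(n^{2.529}\Lambda)$ operations, deterministically;
\item $\Ot(n^{2.407}\Lambda)$ operations, with probability at least $1-1/n$.
\end{enumerate}
\end{theorem}

The three bounds come from three implementations of the same procedure.

\section{A procedure to find the leximin values}
\label{sec:proc}

We first introduce a family of polytopes indexed by thresholds, and show how to follow a central point as the thresholds rise. We then say which thresholds to raise. Finally, we bound the number of steps and the error of the output.

\subsection{Thresholds and widths}

Let $m=2n$ and $M=4R$. For $j\le n$, define
\[
h_j(x)=f_j(x),\qquad h_{n+j}(x)=M-f_j(x)+f_j(0).
\]
The added functions are at least $2R$ on $P$. Their only purpose is to provide a starting point. Put $H=C\cup\{n+1,\ldots,m\}$, so that $P=\{x:h_j(x)\ge0\text{ for all }j\in H\}$.

Write $h(x)=Bx+h(0)$, where $B$ consists of $A$ on top of $-A$. The bound $\kappa$ remains valid for $B$. Indeed, the vectors of $\im B$ are the pairs $(w,-w)$ with $w\in\im A$. Moreover, a minimal dependent set of rows of $B$ is either a row with its negative or, up to signs, a minimal dependent set of rows of $A$.

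Given {\sl thresholds} $b\in\R^m$, define
\[
K(b)=\{x:h(x)\ge b\},\qquad U_j(b)=\max_{x\in K(b)}\big(h_j(x)-b_j\big).
\]
The set $K(b)$ is bounded. We call $U_j(b)$ the {\sl width} of row $j$. If $g\in\ker B^\top$, then $g^\top(h(x)-b)$ does not depend on $x$; call this number the {\sl value} of $g$. A nonnegative elementary vector of $\ker B^\top$ is called a {\sl circuit}.

\begin{obs}
\label{obs:width}
Suppose $K(b)\neq\emptyset$. The value of a nonnegative $g\in\ker B^\top$ is at least $g_jU_j(b)$ for every $j$. For every $j$, some circuit with $g_j=1$ has value exactly $U_j(b)$.
\end{obs}
\begin{proof}
For the first statement, evaluate at a point where the width is attained. By linear programming duality, there is a nonnegative $g\in\ker B^\top$ with $g_j\ge1$ and value $U_j(b)$. By Fact \ref{fact:conf} it is a sum of circuits, and each of these has nonnegative value. One of them, $g'$, therefore has $g'_j>0$ and value at most $g'_jU_j(b)$. Rescale $g'$ and apply the first statement.
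\end{proof}

\subsection{A small width can mislead: An example}

The procedure will stop raising the threshold of an objective once its width is small. The meaning of ``small'' has to depend on $\kappa$. Let $P=[-2,0]$, with objectives $f_1(x)=-\theta x$ and $f_2(x)=1+x$ for a small $\theta>0$. At the leximin point, both objectives equal $\theta/(1+\theta)$.

With threshold $0$, the first objective has width at most $2\theta$. If we regarded it as settled and went on to maximize the second, we would reach $f_2=1$, which is far from the leximin value. Here the circuit imbalance is $1/\theta$. Proposition \ref{prop:prox} below shows that, in general, errors are amplified by at most a polynomial in $m$ and $\kappa$, however many rounds there are.

\subsection{Following a central point}
\label{sec:track}

Besides $b$, we keep {\sl scales} $\sigma\in\R^m_{>0}$ and {\sl targets} $\beta\in\R^m$. With $\Sigma=\operatorname{diag}(\sigma)$, they determine $(x,u,y)$ through the linear system
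\begin{equation}
\label{eq:sys}
\Sigma u=h(x)-b,\qquad u+\Sigma y=\beta,\qquad B^\top y=0.
\end{equation}
The system is nonsingular: a solution of its homogeneous version has $0=y^\top Bx=-y^\top\Sigma^2y$, so $y$, $u$ and $x$ all vanish. The same argument applies if the two occurrences of $\Sigma$ are different positive diagonal matrices.

Write $s=h(x)-b=\Sigma u$ for the vector of slacks. The analytic center of $K(b)$ is characterized by $s>0$, $B^\top y=0$ and $s_jy_j=1$ for all $j$. When $\beta_j=2$, the middle equation of (\ref{eq:sys}) replaces the hyperbola $s_jy_j=1$ by its tangent at $s_j=\sigma_j$.

Initially $b_j=h_j(0)-M$, $\sigma_j=M$ and $\beta_j=2$ for all $j$. The solution is then $x=0$, with $s^0_j=M$ and $y^0_j=1/M$. Note that the initial $b_j$ is $0$ for $j>n$ and at most $-3R$ for $j\le n$.

We use the following parameters, which we have not tried to optimize:
\[
\lambda=\lceil\log_2m\rceil+1,\qquad \gamma=10^{-7}\lambda^{-5},\qquad
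\eta=\gamma^2/100,\qquad c=4\lambda\gamma,\qquad \nu=3\lambda c^2.
\]
We also keep $\lambda$ queues $Q_0,\ldots,Q_{\lambda-1}$, which are empty at the start. An entry $(j,\theta)$ of a queue is a {\sl debt} of amount $\theta$ owed to row $j$. The amount may have either sign.

Step $k=1,2,\ldots$ receives a row $i$ and an amount $\tau\in[0,\eta\sigma_i]$. It is {\sl full} if $\tau=\eta\sigma_i$. It has two parts.
\begin{enumerate}
\item {\bf Move.} Add $\tau$ to $b_i$. From each nonempty queue, remove one debt $(j,\theta)$ and add $\theta$ to $\beta_j$. Let $s^k$ and $y^k$ be given by the new solution of (\ref{eq:sys}).
\item {\bf Reset.} For each $\ell\le\lambda-2$ such that $2^\ell$ divides $k$, let
\[
J_{k,\ell}=\Big\{j:\ \big|s^k_j/s^{k-2^\ell}_j-1\big|>\gamma\Big\}.
\]
If $2^{\lambda-1}$ divides $k$, let $J_{k,\lambda-1}$ consist of all rows. For each $j$ in the union of these sets, put $\sigma_j:=s^k_j$ and $\beta_j:=1+s^k_jy^k_j$. Record the old $\beta_j$ minus the new one as a debt owed to $j$. Place it in $Q_\ell$ for the smallest $\ell$ with $j\in J_{k,\ell}$.
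\end{enumerate}

A reset leaves $x$, $s$ and $y$ unchanged, because they satisfy the new equations with $u_j=1$. At all times, $2-\beta_j$ is the total debt owed to row $j$. Many rows may be reset at once, but their debts are paid off gradually. This keeps every move small.

Let $\phi(\rho)=\rho-1-\ln\rho$, which is nonnegative for $\rho>0$.

\begin{prop}[Tracking]
\label{prop:track}
The following hold for every sequence of steps.
\begin{enumerate}
\item[(a)] At all times, $|u_j-1|\le c$ and $|s_jy_j-1|\le\nu$ for all $j$.
\item[(b)] Whenever $2^\ell$ divides $k$, we have $|J_{k,\ell}|\le2^\ell$. If also $\ell\le\lambda-2$, then
\[
\sum_j\phi\big(s^k_j/s^{k-2^\ell}_j\big)\le3\eta\,2^\ell .
\]
\item[(c)] If $k'$ of the first $k$ steps are full, then
$\sum_j\ln(s^k_j/M)\le-\eta k'/2+\eta k/10+m$.
\end{enumerate}
\end{prop}

The proof is in Appendix \ref{app:track}. By (a), both $s$ and $y$ are positive, so $x\in K(b)$. The value of $y$ is $\sum_js_jy_j\le m(1+\nu)$, while $y_j\ge(1-\nu)/s_j$. Observation \ref{obs:width} now gives
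\begin{equation}
\label{eq:central}
s_j\le U_j(b)\le2m\,s_j\qquad\forall\, j.
\end{equation}
Thus the current point estimates all the widths at once.

\subsection{The two stages}
\label{sec:stages}

Let $\delta=\varepsilon/(8m^2\kappa^2)$.

\medskip\noindent{\sc Stage 1.} While some $j\in C$ has $b_j<-\delta$, take a step with row $j$ and amount $\min\{\eta\sigma_j,\,-\delta-b_j\}$.

\medskip\noindent{\sc Stage 2.} Declare all objectives {\sl active}. While an active objective remains, choose an active $i$ that minimizes $b_i+\eta\sigma_i$. If $\sigma_i>\delta$, take a full step with row $i$. Otherwise {\sl retire} $i$: it ceases to be active and keeps its threshold.

\medskip\noindent The output $\hat x$ is the final value of $x$.

\begin{prop}[Number of steps]
\label{prop:steps}
The procedure stops after $O(\eta^{-1}m\Lambda)=\Ot(n\Lambda)$ steps.
\end{prop}
\begin{proof}
We first show that all widths stay at least $\delta/(2\kappa)$. During Stage 1, every point of $P$ has slack at least $\delta$ in every row.

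Consider a step of Stage 2 that raises row $i$ and changes $b$ to $b'$. The point held before the step lies in $K(b')$, and its slack in row $i$ is at least $(1-c-\eta)\sigma_i\ge\delta/2$. Hence $U_i(b')\ge\delta/2$. Fix a row $j$, and take a circuit $g$ with $g_j=1$ whose value at $b'$ is $U_j(b')$. If $g_i=0$, then $g$ has the same value at $b$, so $U_j(b')\ge U_j(b)$. If $g_i>0$, then $g_i\ge1/\kappa$ and $U_j(b')\ge g_iU_i(b')\ge\delta/(2\kappa)$. The bound on widths follows by induction.

By (\ref{eq:central}), every slack is always at least $\delta/(4m\kappa)$. At most $n$ steps are not full. After $k$ steps, Proposition \ref{prop:track}(c) therefore gives
\[
-m\ln(4m\kappa M/\delta)\le-\eta(k-n)/2+\eta k/10+m,
\]
so $k=O(\eta^{-1}m\Lambda)$.
\end{proof}

\subsection{Accuracy of the output}

We use an approximate form of the balancedness criterion that \citet{K71} gave for the nucleolus.

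\begin{defn}
A point $x$ is {\bf $\xi$-balanced} if $h_j(x)\ge-\xi$ for all $j\in H$ and, for every $i\in O$, there is a circuit $g$ with $g_i>0$ such that
\[
h_j(x)\le\xi\quad\forall\, j\in H\cap\supp g,\qquad\qquad
h_j(x)\le h_i(x)+\xi\quad\forall\, j\in O\cap\supp g.
\]
\end{defn}

\begin{prop}[Balancedness]
\label{prop:bal}
The output $\hat x$ is $\xi$-balanced for $\xi=8m\kappa\delta$.
\end{prop}
\begin{proof}
After Stage 1, the thresholds of the rows in $H$ lie in $[-\delta,0]$ and do not change again. So $h_j(\hat x)\ge-\delta$ for $j\in H$.

Let $T=\max_{j\in O}b_j$. We claim that throughout Stage 2, some $x^\circ\in K(b)$ has $h_j(x^\circ)\ge T$ for all active $j$. At the start, any point of $P$ will do. Suppose a step raises $b_i$ to $t$. If $t\le T$, the same $x^\circ$ still works. If $t>T$, take the point held before the step. By the choice of $i$, it satisfies $h_j=b_j+s_j\ge b_j+\eta\sigma_j\ge t$ for all active $j$. This proves the claim.

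Now consider the moment at which $i$ is retired, and let $b$ and $T$ refer to that moment. We have $s_i\le2\delta$, so $U_i(b)\le4m\delta$ by (\ref{eq:central}). The claim gives $T\le h_i(x^\circ)\le b_i+4m\delta$. Take a circuit $g$ with $g_i=1$ and value $U_i(b)$. Thresholds never fall, so $\hat x\in K(b)$. The nonzero entries of $g$ are at least $1/\kappa$, and therefore
\begin{equation}
\label{eq:near}
h_j(\hat x)\le b_j+4m\kappa\delta\qquad\forall\, j\in\supp g.
\end{equation}
For $j\in H$ we have $b_j\le0$. For $j\in O$ we have $b_j\le T\le h_i(\hat x)+4m\delta$. Both required inequalities follow from (\ref{eq:near}).
\end{proof}

\begin{prop}[Proximity]
\label{prop:prox}
If $\hat x$ is $\xi$-balanced and $x^\star$ is leximin, then $|h_i(\hat x)-h_i(x^\star)|\le m\kappa\xi$ for all $i\in O$.
\end{prop}
\begin{proof}
Let $w=h(x^\star)-h(\hat x)\in\im B$, and decompose $w$ as in Fact \ref{fact:conf}. It is enough to show that every term $v$ whose support meets $O$ has $\|v\|_\infty\le\kappa\xi$. Suppose this fails for $v=Bp$. Then every nonzero entry of $v$ exceeds $\xi$ in absolute value. By conformity,
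\[
v_j>0\implies w_j>\xi,\qquad\qquad v_j<0\implies w_j<-\xi.
\]

If $j\in H$ and $v_j>0$, then $h_j(x^\star)=h_j(\hat x)+w_j>0$. Hence $x^\star-tp\in P$ for all small $t>0$. Let $\alpha$ be the least value of $h_j(x^\star)$ over $j\in O\cap\supp v$. Suppose $v_j<0$ for every $j$ that attains it. Then passing to $x^\star-tp$ lifts these objectives above $\alpha$. The other objectives in $\supp v$ stay above $\alpha$, and those outside $\supp v$ do not change. This contradicts the choice of $x^\star$. So some $i\in O$ has $v_i>0$ and $h_i(x^\star)=\alpha$.

Let $g$ be the circuit that balancedness provides for $i$. Since $g^\top v=0$ and $g_iv_i>0$, some $j\in\supp g$ has $v_j<0$. There are two cases.

\smallskip\noindent{\sc Case A:} $j\in H$. Then $h_j(x^\star)=h_j(\hat x)+w_j<\xi-\xi=0$, although $x^\star\in P$.

\smallskip\noindent{\sc Case B:} $j\in O$. Then $h_j(x^\star)=h_j(\hat x)+w_j<h_i(\hat x)<h_i(x^\star)=\alpha$, although $j\in O\cap\supp v$.

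\smallskip\noindent Both cases are impossible, which proves the proposition.
\end{proof}

Since $m\kappa\cdot8m\kappa\delta=\varepsilon$, the output has the accuracy stated in Theorem \ref{theo:main}. It remains to count operations.

\section{The cost of a step}
\label{sec:impl}

We use one result on data structures.

\begin{fact}[\citet{BNS19}]
\label{fact:inv}
Consider a $D\times D$ matrix that is changed one entry at a time and stays nonsingular. After preprocessing at the cost of a matrix multiplication, a deterministic algorithm can process each change and each request for a row of the inverse in $O(D^{1.529})$ operations. Another can process each change and each request for a single entry of the inverse in $O(D^{1.407})$ operations.
\end{fact}

The solution of a nonsingular system $Fz=r$ appears in the last column of the inverse of
$\left(\begin{smallmatrix}F&-r\\0&1\end{smallmatrix}\right)$.
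Applying Fact \ref{fact:inv} to the transpose, we can read the whole solution, or one of its entries, at the stated costs.

Each of $b_j$, $\sigma_j$ and $\beta_j$ occurs in at most two coefficients of (\ref{eq:sys}). As noted after (\ref{eq:sys}), the system stays nonsingular when these are changed one at a time. By Proposition \ref{prop:track}(b), the first $k$ steps involve at most $\lambda k$ resets. They also involve at most $\lambda k$ debt payments. Hence they change $O(\lambda k)$ coefficients. The vectors $b$, $\sigma$ and $\beta$ are stored explicitly, so choosing the next row takes $O(m)$ operations.

\medskip
\begin{proof}[Proof of Theorem \ref{theo:main}]
For the first two bounds, we read the whole solution after each move and compute the sets $J_{k,\ell}$ directly. With the Sherman--Morrison formula, the average cost of a step is $\Ot(n^2)$. With Fact \ref{fact:inv}, it is $\Ot(n^{1.529})$. Proposition \ref{prop:steps} gives the totals.

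For the third bound, we must find the sets $J_{k,\ell}$ while reading only $\Ot(1)$ entries per step on average. Nothing has to be found for $\ell=\lambda-1$. Fix $\ell\le\lambda-2$ and put $N=2^\ell$. Let $\bar k$ be the bound of Proposition \ref{prop:steps}. Choose a matrix $\Phi$ of independent uniform signs with $m$ columns and
\[
q=\big\lceil32N\gamma^{-2}\ln(2nm\lambda\bar k)\big\rceil=\Ot(N)
\]
rows. Append the entries of $\Phi u$ to (\ref{eq:sys}) as new variables. After this has been done for every $\ell$, the system has dimension $\Ot(n)$.

For each $\ell$, we also keep a separate copy of the data structure. It is brought up to date only at the end of steps divisible by $2^\ell$. When $N$ divides $k$, we can thus read entries both from the end of step $k-N$ and from just after the move of step $k$.

Let $v$ be the change in $u$ between these two moments. Let $\rho_j=s^k_j/s^{k-N}_j$, and let $Z$ be the set of rows reset in steps $k-N+1,\ldots,k-1$. Proposition \ref{prop:track} gives $|Z|\le\lambda N$, and $|v_j|\le2c$ for all $j$. For $j\notin Z$ the scale is unchanged, so $v_j$ is $\rho_j-1$ times a number in $[1-c,1+c]$. For such $j$ we have $|\ln\rho_j|\le3c$ and hence $v_j^2\le4\phi(\rho_j)$. Consequently
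\[
\|v\|_2^2\le12\eta N+4c^2\lambda N\le N,
\qquad\text{and}\qquad |v_j|>0.9\gamma\quad\forall\, j\in J_{k,\ell}\setminus Z.
\]

We read $\Phi v$ with $2q$ requests, and compute $\tilde v=\Phi^\top\Phi v/q$ in $O(mq)$ operations. Conditional on column $j$ of $\Phi$, the error $\tilde v_j-v_j$ is a weighted sum of independent signs. The squares of the weights add up to at most $N/q$. By Hoeffding's inequality,
\[
\Pr\big[\,|\tilde v_j-v_j|>\gamma/4\,\big]\le2\exp\big(-q\gamma^2/(32N)\big)\le1/(nm\lambda\bar k).
\]
If no error exceeds $\gamma/4$, then $J_{k,\ell}$ is contained in $Z\cup\{j:|\tilde v_j|\ge\gamma/2\}$. This set has at most $\lambda N+16N/\gamma^2$ elements. For each of them we read $s^k_j$ and $s_j^{k-N}$, and so decide exactly whether it belongs to $J_{k,\ell}$.

The procedure of Section \ref{sec:proc} is deterministic, so the vectors $v$ that it generates do not depend on the matrices $\Phi$. With probability at least $1-1/n$, all the estimates for these vectors are accurate. The implementation then follows the procedure exactly. Each $\ell$ costs $\Ot(1)$ requests, $\Ot(1)$ changes and $\Ot(n)$ other operations per step on average. The total is $\Ot(n^{2.407}\Lambda)$. A run that exceeds this bound is stopped.
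\end{proof}

\begin{remark}\rm
The exponent $2.407$ is one more than the exponent for single entries in Fact \ref{fact:inv}, and it improves whenever that exponent does. We do not know whether it can be lowered to the matrix multiplication exponent. Our bounds are stated in terms of $n$ alone, so they take no advantage of instances in which $d$ is much smaller than $n$.
\end{remark}

\section{Extensions}
\label{sec:ext}

\subsection{Exact solutions}

Suppose that all coefficients of $f_1,\ldots,f_n$ are integers of absolute value at most $W$, and put $L=n\log(2nW)$. In this subsection we also allow rounding to an integer as an operation.

\begin{prop}
The exact leximin values $(f_i(x^\star))_{i\in O}$ can be computed within the bounds of Theorem \ref{theo:main}, with $L$ in place of $\Lambda$.
\end{prop}
\begin{proof}
By Cramer's rule, we may take $\kappa$ and $R$ of size $2^{O(L)}$. List the objectives in increasing order of their values at $x^\star$. Let $P'$ be the polytope of points in $P$ at which the values are weakly increasing along this list. On $P'$, the sorted vector is an affine function of $x$, so its lexicographic maximum is attained at a vertex. The inequalities defining $P'$ have integer coefficients of absolute value at most $2W$. The leximin values are therefore fractions with denominators at most $\Delta=d!\,(2W)^d$. Apply Theorem \ref{theo:main} with $\varepsilon=1/(3\Delta^2)$, and recover each value by continued fractions in $O(L)$ operations.
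\end{proof}

Once the values are known, one further linear program yields a point that attains them. As an example, let $P$ be the set of mixed strategies of one player in a matrix game, and let the objectives be her payoffs against the opponent's pure strategies. The leximin points are then the strategies selected by Dresher's procedure, which are also the proper equilibrium strategies \citep{PT92,MS06}. For games with at most $n$ strategies on each side, such a strategy can be found in $\Ot(n^{2.407}L)$ operations.

\subsection{Ranked objectives}

In lexicographic linear programming, the order of the objectives is fixed in advance. Let $O=\{1,\ldots,r\}$, and let $x^\star$ maximize $(f_1(x),\ldots,f_r(x))$ lexicographically over $P$.

\begin{prop}
Theorem \ref{theo:main} also holds for this choice of $x^\star$.
\end{prop}
\begin{proof}
In Stage 2, always choose the active objective with the smallest index. Proposition \ref{prop:steps}, inequality (\ref{eq:near}) and Section \ref{sec:impl} do not depend on how the active objective is chosen. When $i$ is retired, each later objective still has its initial threshold, which is at most $-3R$. By (\ref{eq:near}), the circuit $g$ for $i$ satisfies $h_j(\hat x)\le\xi$ on $H\cap\supp g$, and $h_j(\hat x)\le-3R+\xi$ for the objectives $j>i$ in its support.

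Now follow the proof of Proposition \ref{prop:prox}, taking $i$ to be the first objective in $\supp v$. Since $x^\star-tp\in P$ for small $t>0$, optimality of $x^\star$ gives $v_i>0$. As before, some $j\in\supp g$ has $v_j<0$, and Case A is unchanged. If $j$ is an objective, then $j>i$, so $h_j(x^\star)=h_j(\hat x)+w_j<-3R$. This is impossible.
\end{proof}

\section{Other related literature}
\label{sec:lit}

Leximin solutions are best understood when the achievable utilities form a polymatroid or the core of a convex game. \citet{M74}, \citet{F80} and \citet{DR89} construct them by repeatedly fixing a tight set of agents. Stage 2 follows the same outline, with circuits in the role of tight sets.

\citet{ASS24} show that small errors in the successive programs can move the outcome far from the leximin solution. \citet{HHAS23} define a notion of approximate leximin optimality that tolerates such errors. We instead bound the distance from the true values, and pay a factor $\log\kappa$ for doing so. The use of conformal decompositions for proximity bounds is standard; see \citet{ENV22}.

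Several ingredients of our method come from earlier work on linear programming. \citet{R88} follows the analytic center while one constraint is translated. Postponed updates of the scaling go back to \citet{K84}. \citet{BLSS20} use sketches to find the coordinates that have moved, and \citet{B21} implements iterative methods through one dynamic matrix inverse. On graphs, \citet{BLS23} and \citet{CKLMP24} keep a single interior point method running while the instance changes monotonically. Their steps rely on data structures for cycles in graphs, whereas ours apply to an arbitrary matrix.

\appendix

\section{Proof of the tracking proposition}
\label{app:track}

Write $e_j=2-\beta_j$ for the total debt owed to row $j$. Our parameters satisfy
\begin{equation}
\label{eq:par}
2\lambda c\le1,\qquad 2\lambda c^2+\eta\le\gamma,\qquad \nu+6c\le0.1,\qquad
36\lambda\nu c=6912\lambda^5\gamma^3\le\eta/10 .
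\end{equation}
Say that $k$ is {\sl regular} if $|J_{t,\ell}|\le2^\ell$ for all the sets formed in steps $t<k$. Clearly $1$ is regular. The three claims below show that if $k$ is regular, then so is $k+1$.

\begin{claim}
\label{cl:inv}
Let $k$ be regular. Up to and including the move of step $k$, every row satisfies $|u_j-1|\le c$ and $|e_j|\le2\lambda c^2$. These two inequalities imply $|s_jy_j-1|\le\nu$.
\end{claim}
\begin{proof}
Put $r_j=u_j-1$. Then
\begin{equation}
\label{eq:mu}
s_jy_j=u_j(\beta_j-u_j)=1-e_j-r_j(r_j+e_j).
\end{equation}
Suppose the two inequalities hold. Then $|e_j|\le c$ and $|r_j(r_j+e_j)|\le2c^2$, so $|s_jy_j-1|\le2\lambda c^2+2c^2\le\nu$. By (\ref{eq:mu}), the debt created by resetting $j$ is $r_j(r_j+e_j)$. It is thus at most $2c^2$ in absolute value.

We prove the inequalities by induction over time. Queue $Q_\ell$ receives at most $2^\ell$ debts once every $2^\ell$ steps, and it pays one per step. It is therefore empty whenever it is refilled, and it holds at most one debt for each row. Hence $|e_j|\le2\lambda c^2$.

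Next, consider the end of a step $t<k$. Let $t_0\le t$ be the last step in which $j$ was reset, or $0$ if there is none. The interval $(t_0,t]$ contains no multiple of $2^{\lambda-1}$. It is a disjoint union of at most $2\lambda$ intervals $(a-2^\ell,a]$ with $\ell\le\lambda-2$ and $2^\ell$ dividing $a$. For each of them $j\notin J_{a,\ell}$. So $u_j=s_j^t/s_j^{t_0}$ lies between $(1-\gamma)^{2\lambda}$ and $(1+\gamma)^{2\lambda}$, and $|u_j-1|\le3\lambda\gamma$.

Finally, let $\Pi$ be the orthogonal projection onto $\im(\Sigma^{-1}B)$. The system (\ref{eq:sys}) gives
\[
u=\Pi\beta+(I-\Pi)\Sigma^{-1}(h(0)-b).
\]
A move leaves $\Sigma$ fixed, so it changes $u$ by a vector of Euclidean norm at most $2\lambda c^2+\eta\le\gamma$. After the move of step $t+1$, we therefore have $|u_j-1|\le3\lambda\gamma+\gamma\le c$.
\end{proof}

Fix a regular $k$. A {\sl window} is a set of steps $\{k_0+1,\ldots,k\}$ where either $k_0=0$, or $k_0=k-2^\ell$ with $\ell\le\lambda-2$ and $2^\ell$ dividing $k$. For a given window, put
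\[
N=k-k_0,\qquad \rho_j=s_j^k/s_j^{k_0},\qquad p_j=s_j^{k_0}y_j^{k_0}.
\]
A step $t$ of the window is {\sl marked} for $j$ if a debt is paid to $j$ in that step, or if $t<k$ and $j$ is reset in that step. There are at most $\lambda N$ payments and, by regularity, at most $\lambda N$ such resets. So there are at most $2\lambda N$ marks in all. Let $G$ be the set of rows with no mark.

\begin{claim}
\label{cl:area}
If $N'$ steps of the window are full, there is a number $S\in[\eta N'/2,\,2\eta N]$ such that
\[
\Big|\,S+\sum_jp_j\ln\rho_j\Big|\le\frac{\eta N}{10}+2c\sum_{j\in G}(\ln\rho_j)^2 .
\]
Moreover, $|\ln\rho_j|\le3c$ for all $j\in G$.
\end{claim}
\begin{proof}
For each row $j$, join the points $(s_j^t,y_j^t)$, $t=k_0,\ldots,k$, by straight segments. Let $I_j$ be the integral of $y\,ds$ along this path:
\[
I_j=\sum_{t=k_0+1}^k\frac{y_j^{t-1}+y_j^t}{2}\,\big(s_j^t-s_j^{t-1}\big).
\]
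We take $S=-\sum_jI_j$.

Suppose step $t$ raises row $i$ by $\tau$. Then $s^t-s^{t-1}$ is a vector of $\im B$ minus $\tau$ times the $i$-th unit vector. Both $y^{t-1}$ and $y^t$ are orthogonal to $\im B$, so the step contributes $\tau(y_i^{t-1}+y_i^t)/2$ to $S$. Before and after the move, $\sigma_iy_i=\beta_i-u_i$ lies in $[1-2c,1+2c]$. The contribution therefore lies in $[0,2\eta]$, and it is at least $\eta/2$ if the step is full. This gives the range of $S$.

It remains to estimate
\begin{equation}
\label{eq:err}
I_j-p_j\ln\rho_j=\int(sy-p_j)\,\frac{ds}{s}.
\end{equation}
Suppose row $j$ has $n_j$ marks. Cut its path into the marked steps and the maximal runs of unmarked steps. There are at most $2n_j+1$ pieces, and $\sigma_j$ is constant on each. During a run $\beta_j$ is constant too, so the path stays on the line $s/\sigma_j+\sigma_jy=\beta_j$. However often it goes back and forth on this line, the integral equals the integral along the segment that joins the endpoints of the run.

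Every piece may thus be treated as a single segment. For fixed $\sigma_j$, the two inequalities of Claim \ref{cl:inv} define a convex region of the $(s,y)$-plane, so they hold all along the segment. Hence $|sy-p_j|\le2\nu$ there, and $\ln s$ changes by at most $\ln\frac{1+c}{1-c}\le3c$. If $n_j\ge1$, the absolute value of (\ref{eq:err}) is therefore at most $6\nu c(2n_j+1)\le18\nu c\,n_j$. Summed over all $j\notin G$, this is at most $36\lambda\nu cN\le\eta N/10$, by (\ref{eq:par}).

If $j\in G$, there is a single piece, so $|\ln\rho_j|\le3c$. On this piece, $sy=u(\beta_j-u)$ with $u=s/\sigma_j$. The derivative of this expression with respect to $\ln s$ is $u(\beta_j-2u)$, which is at most $(1+c)\,3c\le4c$ in absolute value. Since $sy=p_j$ at the start, the absolute value of (\ref{eq:err}) is at most $2c(\ln\rho_j)^2$.
\end{proof}

\begin{claim}
\label{cl:few}
For a window of length $N=2^\ell$, we have $\sum_j\phi(\rho_j)\le3\eta N$ and $|J_{k,\ell}|\le N$.
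\end{claim}
\begin{proof}
Let $b^t$ denote the thresholds after step $t$. They never fall, and $y^{k_0}$ is positive and orthogonal to $\im B$. Hence
\[
\sum_jp_j(\rho_j-1)=(y^{k_0})^\top(s^k-s^{k_0})=-(y^{k_0})^\top(b^k-b^{k_0})\le0 .
\]
Together with Claim \ref{cl:area}, this gives
\[
\sum_jp_j\,\phi(\rho_j)\le-\sum_jp_j\ln\rho_j\le2.1\,\eta N+2c\sum_{j\in G}(\ln\rho_j)^2 .
\]
We have $p_j\ge1-\nu$, and $(\ln\rho)^2\le3\phi(\rho)$ whenever $|\ln\rho|\le1$. Therefore
\[
(1-\nu-6c)\sum_j\phi(\rho_j)\le2.1\,\eta N,
\]
and the first statement follows from (\ref{eq:par}). Each $j\in J_{k,\ell}$ has $\phi(\rho_j)\ge\gamma^2/3$. So $|J_{k,\ell}|\le9\eta N/\gamma^2\le N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:track}]
The set $J_{k,\lambda-1}$, when it is formed, has $m\le2^{\lambda-1}$ elements. Together with Claim \ref{cl:few}, this shows that $k+1$ is regular whenever $k$ is. So every $k$ is regular. Parts (a) and (b) now follow from Claims \ref{cl:inv} and \ref{cl:few}. For (c), apply Claim \ref{cl:area} with $k_0=0$. In this case $p_j=1$ and $\rho_j=s^k_j/M$, and the sum over $G$ contributes at most $18c^3m\le m$.
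\end{proof}

\end{document}
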